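\documentclass[aps,prb,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{mathtools,booktabs,hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Lee--Yang Zeros of the Fugacity-Resolved Stabilizer Entropy:
A Circle Theorem and a Sharp Threshold for Real R\'enyi Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fugacity-resolved stabilizer partition function of the critical
transverse-field Ising chain generates the statistics of the balanced
Majorana degree. It has been factorized at the R\'enyi indices
$\alpha=\tfrac12,1,2$. We locate its zeros for every real $\alpha>0$ and
every system size: they lie on the unit circle for $\alpha\ge1$ and on the
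negative real axis for $\alpha\le1$. This proves a conjecture made by
Forrester in 1988 for the equivalent two-component log gas. The circle
theorem holds with independent site fugacities and arbitrary interlaced
nodes. Its proof is a maximum principle in the R\'enyi index and uses exact
solvability only at $\alpha=1$. For every $\alpha>1$ we also show that the
limiting distribution of zeros exists and is supported on the whole circle.
The thermodynamic generating function is therefore singular at unit fugacity
precisely when $\alpha>1$, and analytic at every other positive fugacity.
Away from this half-line the degree has extensive variance and satisfies a
central limit theorem with error $O(L^{-1/2})$. On the half-line, Gaussian
scaling is equivalent to a condition on the zero nearest to unit fugacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

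Stabilizer R\'enyi entropies measure the nonstabilizerness of a quantum state
through powers of its Pauli expectation values \cite{Leone}. For a free-fermion
ground state these values are minors of a correlation matrix, and the entropy
becomes a classical partition function in which the R\'enyi index $\alpha$ is
an inverse temperature. Solving the quantum chain does not solve this
classical problem. For the critical transverse-field Ising (TFI) chain it is
Gaudin's half-filled lattice log gas \cite{Gaudin}, which also governs the
Shannon--R\'enyi entropies of the $XX$ chain \cite{SMP}.

Khasseh and Rajabpour \cite{KR} refined this sum by a fugacity $u$ conjugate
to the balanced Majorana degree. They mapped the resulting polynomial
$\cZ_{\alpha,L}(u)$ to a checkerboard-weighted discrete Selberg sum,
factorized it at $\alpha=\tfrac12,1,2$, and deduced Gaussian limits at these
three indices. Their representations at other indices are exact but do not
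control large $L$. They left open the statistics at general $\alpha$ and
proposed the complex zeros in $u$ as a way to study them.

The zeros are the subject of an older conjecture. In its defect form,
$\cZ_{\alpha,L}$ is the grand partition function of positive and negative
logarithmic charges on two interlaced lattices, at coupling $\Gamma=2\alpha$
and scaled fugacity $u$. Forrester \cite{Forrester88} solved this gas at
$\Gamma=2$ and $\Gamma=4$. He conjectured that all zeros are negative for
$\Gamma<2$ and lie on the unit circle for $\Gamma>2$. He also proved at
$\Gamma=4$, and conjectured for larger $\Gamma$, that they pinch the positive
axis and give the pressure an essential singularity at half density.
Asymmetric versions of the gas were examined in Ref.~\cite{Forrester90}.

Existing results on zeros cover only special cases. The Lee--Yang theorem
\cite{LeeYang} requires ferromagnetic couplings. It applies to the sum over
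principal minors of the TFI matrix \cite{Rajabpour}, but the all-minors sum
has couplings of alternating sign. Integer $\alpha$ can be reached from
$\alpha=1$ by Asano's theorem on coefficientwise products
\cite{Asano,Ruelle}, which gives no information about noninteger powers. For
$\alpha\le1$, nonvanishing in a half-plane is standard at the determinantal
point \cite{BBL}, and the weaker Lorentzian property is known throughout the
range \cite{Zhang}. Nikeghbali \cite{Nikeghbali} recently proved reality of
the zeros for interval counts in continuous log gases at every coupling. That
argument allows three consecutive intervals, whereas a sublattice count
involves $2L$.

Here we prove Forrester's conjecture on the location of the zeros for all real
$\alpha>0$ and all $L$. The central result is a multivariate circle theorem
for $\alpha\ge1$. We then show that the limiting zero distribution has full
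support on the circle for every $\alpha>1$. Pinching and nonanalyticity of the
pressure thus occur for all $\Gamma>2$, a larger range than was conjectured,
although we do not determine the type of the singularity.
Table~\ref{tab:summary} collects these results and their consequences for the
degree statistics.

The method treats $\alpha$ as a time and the lattice positions as variables.
As in de Bruijn's work on trigonometric integrals \cite{deBruijn}, the
partition function obeys a second-order evolution equation. At a first
violation of the desired bound, stationarity in the fields produces a
quadratic form with at most one positive direction. Stationarity in the
positions gives the scattering equations known from string amplitudes
\cite{GrossMende,CHY}. Together these conditions fix the sign of the
$\alpha$ derivative and exclude the violation.

Section~\ref{sec:model} introduces the multivariate polynomial and treats
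$\alpha=1$. Section~\ref{sec:comparison} derives the comparison principle, and
Sec.~\ref{sec:zeros} applies it at finite size. Sections~\ref{sec:limit} and
\ref{sec:fcs} treat the thermodynamic limit and the counting statistics. The
appendices contain the proofs needed for the thermodynamic limit.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{@{}llll@{}}
\toprule
Index & Zeros at every $L$ & Singularities on $u>0$ as $L\to\infty$ &
Gaussian limit proved for\\
\midrule
$0<\alpha<1$ & negative real axis & none & all $u>0$\\
$\alpha=1$ & $u=-1$ & none & all $u>0$\\
$\alpha>1$ & unit circle & exactly one, at $u=1$ & all $u>0$, $u\ne1$\\
\bottomrule
\end{tabular}
\caption{Zeros and degree statistics for all real R\'enyi indices. The case
$\alpha=1$ is elementary, and $\alpha=\tfrac12,2$ were solved explicitly in
Refs.~\cite{KR,Forrester88}.}
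\label{tab:summary}
\end{table}

\section{The all-minors polynomial on movable nodes}
\label{sec:model}

\subsection{Definitions and model conventions}

The partition function of Ref.~\cite{KR} is
\begin{equation}
\label{eq:Z}
\cZ_{\alpha,L}(u)=\sum_{k=0}^{L}u^k\sum_{|S|=|T|=k}|\det G[S,T]|^{2\alpha},
\qquad
G_{jl}=\frac{(-1)^{j-l}}{L\sin[\pi(j-l+\frac12)/L]},
\end{equation}
where $S,T\subseteq\{0,\dots,L-1\}$ and $k$ is the balanced Majorana degree.
The matrix $G$ is orthogonal. We use the discrete Selberg form derived there,
\begin{equation}
\label{eq:selberg}
\cZ_{\alpha,L}(u)=L^{-\alpha L}
\sum_{\substack{U\subseteq\{1,\dots,2L\}\\|U|=L}}
u^{\#\{a\in U:\ a\ \mathrm{even}\}}\,|\Delta(U)|^{2\alpha},
\end{equation}
in which $\Delta(U)$ is the Vandermonde product of the points
$z_a=e^{\ii\pi a/L}$, $a\in U$.

Now let $z_a=e^{\ii t_a}$ be arbitrary nodes with
$t_1<\dots<t_N<t_1+2\pi$. Unless stated otherwise, $N=2L$. Write
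\[
\ell_{ab}=\log|z_a-z_b|,\qquad t_{ab}=t_a-t_b,\qquad
d_a=\prod_{b\ne a}|z_a-z_b|.
\]
Encode $U$ by spins, with $s_a=1$ on $U$ and $s_a=-1$ elsewhere, and set
\begin{equation}
\label{eq:W}
W_\alpha(s)=\exp\Big(\frac\alpha2\sum_{a<b}s_as_b\,\ell_{ab}\Big)
\;\propto\;|\Delta(U)|^{2\alpha}\prod_{a\in U}d_a^{-\alpha}.
\end{equation}
The omitted factor is independent of $s$. The reference configuration
$\sigma_a=(-1)^{a+1}$ occupies the odd sites. Giving each flipped spin its own
fugacity defines
\begin{equation}
\label{eq:P}
P_{\alpha,t}(x)=\sum_{s:\ \sum_as_a=0}\frac{W_\alpha(s)}{W_\alpha(\sigma)}
\prod_{a:\ s_a\ne\sigma_a}x_a .
\end{equation}
On the regular lattice all $d_a$ are equal, so
$\cZ_{\alpha,L}(u)=P_{\alpha,t}(\sqrt u,\dots,\sqrt u)$. The symmetry
$s\mapsto-s$ gives $\cZ_{\alpha,L}(u)=u^L\cZ_{\alpha,L}(1/u)$. In terms of
fields $h_a$ with $x_a=e^{-2\sigma_ah_a}$,
\begin{equation}
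\label{eq:fields}
\sum_{s:\ \sum_as_a=0}W_\alpha(s)\,e^{h\cdot s}
=W_\alpha(\sigma)\,e^{h\cdot\sigma}P_{\alpha,t}(x).
\end{equation}

The polynomial $P_{\alpha,t}$ is unchanged when the nodes are moved by a
M\"obius automorphism $\mathfrak m$ of the disc. Indeed,
$|z_a-z_b|$ is multiplied by $|\mathfrak m'(z_a)\mathfrak m'(z_b)|^{1/2}$, and
$\sum_{b\ne a}s_as_b=-1$ for every neutral configuration. All weights
therefore acquire the same factor.

We also need the twist that multiplies $x_a$ by $z_a^{\sigma_a}$. Define
\begin{equation}
\label{eq:R}
R_{\alpha,t}(x)=\frac{P_{\alpha,t}(x_1z_1^{\sigma_1},\dots,x_Nz_N^{\sigma_N})}
{P_{\alpha,t}(x)},
\qquad
\varphi=\frac12\sum_{j=1}^{L}(t_{2j}-t_{2j-1})\in(0,\pi).
\end{equation}
The shift $h\mapsto h-\ii t/2$ multiplies the sum \eqref{eq:fields} by
$e^{\ii\varphi}R_{\alpha,t}$.

\subsection{The determinant case \texorpdfstring{$\alpha=1$}{alpha=1}}

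Let $V_{\rm o}$ and $V_{\rm e}$ be the $L\times L$ matrices with rows
$d_a^{-1/2}(1,z_a,\dots,z_a^{L-1})$, for odd and even $a$ respectively. For
$\Pi(z)=\prod_a(z-z_a)$, the residue theorem gives
$\sum_az_a^j/\Pi'(z_a)=0$ when $0\le j\le N-2$. From
$z_a-z_b=2\ii e^{\ii(t_a+t_b)/2}\sin(t_{ab}/2)$ we see that $\Pi'(z_a)$ is a
common constant times $\sigma_ad_az_a^{L-1}$. Hence
\[
\sum_a\sigma_ad_a^{-1}z_a^j=0,\qquad |j|\le L-1 .
\]
This says that $V_{\rm o}^\dagger V_{\rm o}=V_{\rm e}^\dagger V_{\rm e}$, so
$\sG=V_{\rm o}V_{\rm e}^{-1}$ is unitary. Let $D_{\rm o}$ and $D_{\rm e}$ be
the diagonal matrices of the odd and even $x_a$. Equation~\eqref{eq:W} and the
Cauchy--Binet formula give
\begin{equation}
\label{eq:det}
P_{1,t}(x)=\det\big(I+D_{\rm o}\,\sG\,D_{\rm e}\,\sG^\dagger\big).
\end{equation}
In particular, $P_{1,t}(x)\ne0$ if $\|D_{\rm o}\|\,\|D_{\rm e}\|<1$. The
coefficients of $P_{1,t}$ are squared moduli of minors of a unitary matrix.
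Those of $P_{\alpha,t}$ are their $\alpha$th powers and lie in $[0,1]$.

The twist replaces the first factor $\sG$ in Eq.~\eqref{eq:det} by
$\sG'=Z_{\rm o}\sG Z_{\rm e}^{-1}$, where $Z_{\rm o}$ and $Z_{\rm e}$ are the
diagonal matrices of the nodes. The unitaries $\sG$ and $\sG'$ agree on the
last $L-1$ columns of $V_{\rm e}$, and
$\det\sG'/\det\sG=e^{-2\ii\varphi}$. Thus
$\sG'=\sG[I+(e^{-2\ii\varphi}-1)vv^\dagger]$ for a unit vector $v$. With
$\mathsf T=D_{\rm e}\sG^\dagger D_{\rm o}\sG$, the rank-one determinant
formula yields
\begin{equation}
\label{eq:R1}
e^{\ii\varphi}R_{1,t}(x)=\cos\varphi
+\ii\sin\varphi\;v^\dagger(I-\mathsf T)(I+\mathsf T)^{-1}v .
\end{equation}
If all $|x_a|<1$, then $\|\mathsf T\|<1$, and the right-hand side has positive
imaginary part.

\section{A comparison principle in the R\'enyi index}
\label{sec:comparison}

To keep the nodes apart we use the barrier
\begin{equation}
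\label{eq:Phi}
\Phi(t)=\sum_{a<b}(2-\ell_{ab})>0,
\qquad
\partial_{t_a}\Phi=-\frac12\sum_{b\ne a}\cot\frac{t_{ab}}2 .
\end{equation}
Every term exceeds one, and $\Phi$ diverges when two nodes collide. Its
sublevel sets are therefore compact once rotations are removed by setting
$t_1=0$.

\subsection{Scattering equations and the sign of the energy}

\noindent\textbf{Energy inequality.}
Let $K$ be a real symmetric $N\times N$ matrix with zero diagonal and zero row
sums. Let $\mu\in\mathbb R^N$, and suppose that $v^{\mathsf T}Kv\le0$ for all
real $v$ with $\mu\cdot v=0$. If real numbers $\epsilon,\kappa$ satisfy
\begin{equation}
\label{eq:scattering}
\sum_{b\ne a}(K_{ab}-\epsilon)\cot\frac{t_{ab}}2=\kappa\mu_a,
\qquad a=1,\dots,N,
\end{equation}
then, with an absolute constant $C_0$,
\begin{equation}
\label{eq:energy}
\sum_{a\ne b}K_{ab}\,\ell_{ab}\ge-2C_0|\epsilon|\,\Phi(t).
\end{equation}
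For $\epsilon=\kappa=0$, Eq.~\eqref{eq:scattering} is the system of scattering
equations.

\medskip
\noindent\textit{Derivation.}
The real quadratic form
$\mathcal Q(v,v_0)=v^{\mathsf T}Kv+v_0\,\mu\cdot v$ on $\mathbb R^{N+1}$ is
nonpositive on a subspace of codimension at most one. It can therefore be
written as $l_0^2-\sum_{j\ge1}l_j^2$ with real linear forms $l_j$. Let
$\mathcal H$ be its Hermitian extension. For every complex vector $X$,
\begin{equation}
\label{eq:lorentz}
\mathcal H(X)=|l_0(X)|^2-\sum_{j\ge1}|l_j(X)|^2\le|\mathcal Q(X)|.
\end{equation}
We apply this to $X(w)=(\xi(w),\ii\kappa/w)$, where $\xi_a(w)=1/(w-z_a)$, and
integrate over the unit disc.

The function $\mathcal Q(X(w))$ is rational and is $O(w^{-2})$ at infinity.
Since $K_{aa}=0$, it has at most simple poles, at $0$ and at the nodes. Using
$2z_a/(z_a-z_b)=1-\ii\cot(t_{ab}/2)$, the zero row sums, and
Eq.~\eqref{eq:scattering}, its residue at $z_a$ is
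\[
2\sum_{b\ne a}\frac{K_{ab}}{z_a-z_b}+\frac{\ii\kappa\mu_a}{z_a}
=-\frac{\ii\epsilon}{z_a}\sum_{b\ne a}\cot\frac{t_{ab}}2 .
\]
It follows that
\begin{equation}
\label{eq:hopf}
\mathcal Q(X(w))=\epsilon\sum_{a<b}\frac{z_a+z_b}{w(w-z_a)(w-z_b)},
\end{equation}
because the difference of the two sides has at most a simple pole at $0$ and
is $O(w^{-2})$. The integral of $|w(w-z_a)(w-z_b)|^{-1}$ over the disc is at
most an absolute constant times $2-\ell_{ab}$. To see this, note that
$|w|<\frac12$ and $|w-z_a|<2|z_a-z_b|$ contribute bounded amounts, while
elsewhere the integrand is at most $4|w-z_a|^{-2}$. Thus
$\int|\mathcal Q(X)|\,\dd^2w\le2\pi C_0|\epsilon|\Phi$ for a suitable $C_0$.

On the other side of Eq.~\eqref{eq:lorentz},
\[
\mathcal H(X(w))=\sum_{a\ne b}K_{ab}\,\overline{\xi_a}\,\xi_b
+\re\big[\overline{(\ii\kappa/w)}\;\mu\cdot\xi\big].
\]
The last term has zero angular average, since $\xi$ is holomorphic in the
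disc. Expanding $\xi_a$ in powers of $w$ gives
\[
\re\int_{|w|<1}\overline{\xi_a}\,\xi_b\,\dd^2w
=\pi\sum_{j\ge1}\frac{\cos jt_{ab}}{j}=-\pi\ell_{ab}.
\]
Hence $\int\mathcal H(X)\,\dd^2w=-\pi\sum_{a\ne b}K_{ab}\ell_{ab}$, which
proves Eq.~\eqref{eq:energy}.

\subsection{The inequality at a contact point}

Consider two sums over configurations with the same total spin $q$,
\[
F_j(h)=\sum_{s:\ \sum_as_a=q}c_j(s)\,W_\alpha(s)\,e^{h\cdot s},\qquad j=1,2,
\]
whose coefficients $c_j(s)$ do not depend on $\alpha$, $t$ or $h$. We need
three kinds of real functions $\psi(\alpha,t,h)$, each with its own set of
free variables:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{@{}llll@{}}
(I) & $q=0$, & $\psi=\log|F_1(h)/F_2(h)|$, & $\im h$ free;\\
(II) & $q=0$, & $\psi=\pm\arg[F_1(h-\ii t/2)/F_2(h)]+\text{const}$, &
$\im h$ free;\\
(III) & any $N,q$, & $\psi=\pm\arg[F_1(h)/F_2(h)]+\text{const}$, &
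$\re h$ free.
\end{tabular}
\end{center}

\noindent\textbf{Contact inequality.}
Suppose that, at some point, both sums in the ratio are nonzero, $\psi$ has a
local minimum in the free variables, and
$\nabla_t\psi=-\eta\nabla_t\Phi$ with $\eta\ge0$. Then at that point
\begin{equation}
\label{eq:contact}
\alpha\,\partial_\alpha\psi\ge-C_0\eta\Phi\quad\text{in cases (I), (II)},
\qquad
\alpha\,\partial_\alpha\psi\le C_0\eta\Phi\quad\text{in case (III)}.
\end{equation}

\noindent\textit{Derivation.}
Up to a constant, $\psi=\re[\omega\log(F_1/F_2)]$ with
$\omega\in\{1,\pm\ii\}$. The free directions are $h+\tau v$ with $v$ real,
where $\tau=\ii$ in cases (I) and (II) and $\tau=1$ in case (III). Let
$\langle\cdot\rangle_j$ denote the normalized complex averages in the
numerator and denominator, and put
\[
m_j=\langle s\rangle_j,\qquad
M_{ab}=\re\big[\omega(\langle s_as_b\rangle_1-\langle s_as_b\rangle_2)\big],
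\qquad
\mu=\re\big[(\ii/\tau)(m_1+m_2)\big].
\]
Stationarity in the free variables means that $\omega\tau(m_1-m_2)=\ii p$ for
a real vector $p$. The second derivative in the direction $\tau v$ is
\[
\tau^2\Big\{v^{\mathsf T}Mv
-\re\big[\omega\big((m_1\cdot v)^2-(m_2\cdot v)^2\big)\big]\Big\}
=\tau^2\big\{v^{\mathsf T}Mv-(p\cdot v)(\mu\cdot v)\big\}\ge0 .
\]
Therefore $K=-\tau^2M$ is nonpositive on $\mu\cdot v=0$. Its diagonal vanishes
because $s_a^2=1$. The row sums of $M$ are the components of
$q\re[\omega(m_1-m_2)]$. They vanish because $q=0$ in the first two cases, and
by stationarity in the third.

Differentiating Eq.~\eqref{eq:W} gives
\begin{equation}
\label{eq:derivatives}
\partial_\alpha\psi=\frac14\sum_{a\ne b}M_{ab}\ell_{ab},
\qquad
\partial_{t_a}\psi=\frac\alpha4\sum_{b\ne a}M_{ab}\cot\frac{t_{ab}}2
+\kappa'\mu_a .
\end{equation}
Here $\kappa'=0$ in cases (I) and (III). In case (II) the shift of $h$
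contributes $\pm\frac12\re m_{1,a}$. Stationarity there gives
$\re m_1=\re m_2=\mu/2$, so $\kappa'=\pm\frac14$. By Eq.~\eqref{eq:Phi}, the
condition $\nabla_t\psi=-\eta\nabla_t\Phi$ is now Eq.~\eqref{eq:scattering}
with $|\epsilon|=2\eta/\alpha$. The energy inequality yields
$-\tau^2\alpha\,\partial_\alpha\psi\ge-C_0\eta\Phi$, as claimed.

\section{Location of the zeros at finite size}
\label{sec:zeros}

The two signs in Eq.~\eqref{eq:contact} allow bounds to be propagated from
$\alpha=1$ in opposite directions. Bounds that hold for all imaginary fields
pass to larger $\alpha$, and bounds that hold for all real fields pass to
smaller $\alpha$. Throughout this section $C=C_0+1$, and $\delta>0$ is
arbitrary.

\subsection{The unit circle at \texorpdfstring{$\alpha\ge1$}{alpha>=1}}

\noindent\textbf{Circle theorem.}
For every real $\alpha\ge1$, every $L$, and every choice of nodes,
\begin{equation}
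\label{eq:circle}
P_{\alpha,t}(x)\ne0\qquad\text{whenever }|x_a|<1\text{ for all }a .
\end{equation}
In particular, all zeros of $\cZ_{\alpha,L}(u)$ lie on $|u|=1$.

\medskip
\noindent\textit{Derivation.}
For each site $b$, write $P=A_b+x_bB_b$, where $A_b$ and $B_b$ do not depend
on $x_b$. Neutrality gives $A_b(0)=1$ and $B_b(0)=0$. Set
\[
\rho(\alpha,t)=\delta\alpha^C\Phi(t),\qquad r=e^{-2\rho}<1 .
\]
We show that, for all $\alpha\ge1$, $t$ and $b$,
\begin{equation}
\label{eq:cavity}
|B_b(x)|<|A_b(x)|\qquad\text{if all }|x_a|\le r(\alpha,t).
\end{equation}
Equation~\eqref{eq:circle} then follows on letting $\delta\to0$. The statement
about $\cZ_{\alpha,L}$ follows from the symmetry $u\mapsto1/u$.

At $\alpha=1$, Eq.~\eqref{eq:det} shows that $P\ne0$ when $|x_b|\le1$ and the
other variables have modulus at most $r$. This is Eq.~\eqref{eq:cavity}. The
inequality also holds for any $\alpha$ if $r\le2^{-N}$, because all
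coefficients lie in $[0,1]$. Violations therefore have bounded $\Phi$, and
those with $t_1=0$ and bounded $\alpha$ form a compact set. If there is a
violation, there is one with a smallest index $\alpha_*>1$.

By continuity, $|B_b|\le|A_b|$ at $\alpha_*$ for all $t$ and $b$ on the closed
polydisc of radius $r$. This implies that $P$ has no zero there. Indeed,
$P(x)=0$ would give $|A_b|=|x_bB_b|\le r|A_b|$, so that $A_b=0$ and $P$ still
vanishes when $x_b$ is set to zero. Repeating this for every $b$ contradicts
$P(0)=1$. In particular, $A_b=P|_{x_b=0}$ has no zero on the closed polydisc.

For the violating $t$ and $b$, the holomorphic function $B_b/A_b$ thus has
maximum modulus one. It attains this value at a point with $|x_a|=r$ for all
$a\ne b$. Near that point consider $\psi=\log|A_b/B_b|$. By
Eq.~\eqref{eq:fields}, this is case (I), with $F_1$ and $F_2$ restricted to
$s_b=\sigma_b$ and $s_b=-\sigma_b$, and with $\re h_b=0$. Define
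$\Psi(\alpha,t,\im h)$ by evaluating $\psi$ at
$\re h_a=\sigma_a\rho(\alpha,t)$ for $a\ne b$. Then $\Psi$ vanishes at the
chosen point and is nonnegative nearby for $\alpha\le\alpha_*$. Consequently
it has a minimum in $(t,\im h)$, and $\partial_\alpha\Psi\le0$.

Since $B_b(0)=0$, the Schwarz lemma gives
$|(B_b/A_b)(\zeta x)|\le|\zeta|$ for $|\zeta|\le1$. The derivative $\psi_\rho$
of $\psi$ with respect to $\rho$ is therefore at least two. The condition
$\nabla_t\Psi=0$ reads $\nabla_t\psi=-\eta\nabla_t\Phi$ with
$\eta=\psi_\rho\,\delta\alpha^C>0$. The contact inequality now gives
\[
\alpha\,\partial_\alpha\Psi=\alpha\,\partial_\alpha\psi+C\eta\Phi
\ge\eta\Phi>0 ,
\]
a contradiction. This proves Eq.~\eqref{eq:cavity}.

\subsection{The phase produced by a twist}

For $\alpha\ge1$ we can now define $\log P_{\alpha,t}$ on the open unit
polydisc, with value zero at the origin. The next bound is independent of the
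system size and is the main input for Sec.~\ref{sec:limit}.

\medskip
\noindent\textbf{Twist bound.}
For $\alpha\ge1$ and all $|x_a|<1$,
\begin{equation}
\label{eq:twist}
0\le\varphi+\im\log R_{\alpha,t}(x)\le\pi .
\end{equation}

\noindent\textit{Derivation.}
By continuity we may fix nonzero moduli $|x_a|$. Let $\psi$ be either
$\varphi+\im\log R$ or $\pi-\varphi-\im\log R$. This is case (II), and
$\psi>0$ at $\alpha=1$ by Eq.~\eqref{eq:R1}. A polynomial of degree at most
$N$ changes its argument by at most $N\pi$ along a straight segment on which
it does not vanish. Hence $\psi$ is bounded uniformly in $\alpha$, $t$, and
the phases of the $x_a$.

Put $\Psi=\psi+\delta\alpha^C\Phi$. The points with $\Psi\le0$, $t_1=0$ and
bounded $\alpha$ form a compact set. If it is nonempty, choose a point in it
with the smallest $\alpha$, necessarily larger than one. There $\Psi=0$ is a
minimum in $t$ and $\im h$, and $\partial_\alpha\Psi\le0$. The contact
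inequality with $\eta=\delta\alpha^C$ gives
$\alpha\,\partial_\alpha\Psi\ge\eta\Phi>0$ instead. Thus $\Psi>0$ everywhere,
and $\delta\to0$ proves the claim.

\subsection{The negative axis at \texorpdfstring{$\alpha\le1$}{alpha<=1}}

Running the same argument toward smaller $\alpha$ gives the remaining part of
Forrester's conjecture.

\medskip
\noindent\textbf{Half-plane property.}
For $0<\alpha\le1$, any $N$ nodes, and $0\le n\le N$,
\begin{equation}
\label{eq:stable}
\sum_{|U|=n}|\Delta(U)|^{2\alpha}\prod_{a\in U}y_a\ne0
\qquad\text{whenever all }\im y_a>0 .
\end{equation}
In particular, all zeros of $\cZ_{\alpha,L}(u)$ are real and negative.

\medskip
\noindent\textit{Derivation.}
The cases $n=0$ and $n=N$ are trivial. At $\alpha=1$ the sum equals
$\det\big[\sum_ay_az_a^{j-l}\big]_{j,l=0}^{n-1}$. This is nonzero because the
matrix has positive definite imaginary part. For $\alpha<1$ we use induction
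on $N$.

Positive rescalings of the $y_a$ do not affect the claim. By Eq.~\eqref{eq:W},
it is equivalent to the nonvanishing of
$F=\sum_sW_\alpha(s)e^{h\cdot s}$, summed over $\sum_as_a=2n-N$, in the tube
$0<\im h_a<\pi/2$. Write $F=e^{-h_N}(F_1+e^{2h_N}F_2)$, where $F_1$ and $F_2$
are the parts with $s_N=-1$ and $s_N=1$, evaluated at $h_N=0$. Each is a sum
of the same kind on $N-1$ nodes with shifted real fields, and is nonzero by
induction. Choose the branch of $\arg(F_1/F_2)$ that equals $\pi/2$ when
$\im h_a=\pi/4$ for all $a<N$. It suffices to prove
\begin{equation}
\label{eq:sector}
0\le\arg(F_1/F_2)\le\pi .
\end{equation}
At $\alpha=1$ this follows from the nonvanishing of $F$.

To compactify the real fields, absorb them into the coefficients $c_1,c_2$ and
normalize each coefficient vector to have sum one. Let $\mathcal C$ be the
closure of the resulting set of pairs. It is compact and is preserved by real
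shifts of $h$ followed by normalization. For any pair in $\mathcal C$, the
sums $F_j$ are nonzero at $\im h_a=\pi/4$, where all terms have a common
phase. By Hurwitz's theorem they are nonzero throughout the tube. Their
relative argument is thus continuous on $\mathcal C$, and
Eq.~\eqref{eq:sector} holds on $\mathcal C$ at $\alpha=1$. The argument is
uniformly bounded, by the segment estimate above applied in the variables
$e^{2h_a}$.

Fix $\im h$, let $\psi$ be $\arg(F_1/F_2)$ or $\pi-\arg(F_1/F_2)$, and put
$\Psi=\psi+\delta\alpha^{-C}\Phi$. If $\Psi\le0$ somewhere, compactness gives
such a point with a largest $\alpha<1$. There $\Psi=0$ is a minimum in $t$ and
in the real fields, and $\partial_\alpha\Psi\ge0$. Case (III) of the contact
inequality, with $\eta=\delta\alpha^{-C}$, gives
$\alpha\,\partial_\alpha\Psi\le-\eta\Phi<0$. Hence $\Psi>0$, and $\delta\to0$
proves Eq.~\eqref{eq:sector}.

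Finally, if $u\notin(-\infty,0]$, a common phase rotates both $1$ and $u$ into
the upper half-plane. The polynomial \eqref{eq:stable} is homogeneous, so
Eq.~\eqref{eq:selberg} gives $\cZ_{\alpha,L}(u)\ne0$.

\medskip
The range of the circle theorem is optimal. For $\alpha<1$ and $L\ge2$, the
coefficient of $u$ is $\sum_{j,l}|G_{jl}|^{2\alpha}>\sum_{j,l}G_{jl}^2=L$.
This is impossible if all $L$ zeros have unit modulus.

\section{Thermodynamic limit and the threshold at
\texorpdfstring{$\alpha=1$}{alpha=1}}
\label{sec:limit}

Let $\nu_L$ be the probability measure that gives weight $1/L$ to each zero of
$\cZ_{\alpha,L}$. At $\alpha=1$ it is a point mass at $-1$. One might expect
its support to grow gradually as $\alpha$ increases and to reach $u=1$ at some
larger index. The following result shows that it covers the circle at once.

\medskip
\noindent\textbf{Full support of the zeros.}
For every real $\alpha>1$, the measures $\nu_L$ converge weakly to a measure
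$\nu$ whose support is the whole unit circle. The pressure
\begin{equation}
\label{eq:pressure}
p_\alpha(u)=\lim_{L\to\infty}\frac1L\log\cZ_{\alpha,L}(u),\qquad u>0,
\end{equation}
exists, is real analytic for $u\ne1$, and is not real analytic at $u=1$.

\medskip
\noindent\textit{Derivation.}
For $|u|<1$ the circle theorem gives
\[
\frac1L\log\cZ_{\alpha,L}(u)
=-\sum_{m\ge1}\frac{u^m}{m}\int\zeta^{-m}\,\dd\nu_L(\zeta).
\]
Appendix~\ref{app:dipoles} shows that each Taylor coefficient on the left
converges. Hence all Fourier coefficients of $\nu_L$ converge, and
$\nu_L\to\nu$. The left-hand side then converges locally uniformly in the
disc, and the symmetry $u\mapsto1/u$ covers $u>1$. Convergence at $u=1$
follows because $L^{-1}\log\cZ_{\alpha,L}$ is Lipschitz in $\log u$ with
constant one. Appendix~\ref{app:support} proves that $\nu$ charges every open
arc.

For positive $u\ne1$ we have $p_\alpha'(u)=\int\dd\nu(\zeta)/(u-\zeta)$. If
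$p_\alpha$ were real analytic at $u=1$, this Cauchy transform would agree with
a single holomorphic function on both sides of the circle near $u=1$. Its jump
across the circle would vanish, and so would $\nu$ on an arc. This contradicts
full support.

\medskip
For $\alpha\le1$, the functions $L^{-1}\log\cZ_{\alpha,L}$ are holomorphic on
$\mathbb C\setminus(-\infty,0]$. Their imaginary parts are bounded by $\pi$,
and their values at $u=1$ lie in $[0,\log4]$. They form a normal family, so
every subsequential limit is analytic on the whole positive axis. The
threshold for a singularity at unit fugacity is therefore exactly $\alpha=1$.

As a check, the product formula at $\alpha=2$ \cite{KR} has zeros
$e^{\pm\ii\vartheta_r}$ with $\cos(\vartheta_r/2)=(2r-1)/L$. This gives
$\dd\nu=\frac14|\sin(\vartheta/2)|\,\dd\vartheta$, which has full support.

\section{Full counting statistics at general R\'enyi index}
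\label{sec:fcs}

For $u>0$, let the degree $k$ have probability proportional to its term in
Eq.~\eqref{eq:Z}. At $u=1$ this is the distribution studied in
Ref.~\cite{KR}. The passage from zeros to limit theorems follows standard
lines \cite{LPRS}.

\subsection{Gaussian limits away from the singular half-line}

\noindent\textbf{Central limit theorem.}
Fix $\alpha,u>0$ with $\alpha\le1$ or $u\ne1$. Then $\Var(k)$ is bounded above
and below by positive multiples of $L$. The distribution function of
$(k-\langle k\rangle)/\sqrt{\Var(k)}$ differs from the standard normal one by
$O(L^{-1/2})$, uniformly on the real line.

\medskip
\noindent\textit{Derivation.}
For $\alpha\le1$ we have $\cZ_{\alpha,L}(u)=\prod_{j=1}^L(1+r_ju)$ with
$r_j>0$ and $\prod_jr_j=1$. Thus $k$ is distributed as a sum of independent
Bernoulli variables with parameters $q_j=r_ju/(1+r_ju)$. Moreover,
\[
\prod_jq_j(1-q_j)=\frac{u^L}{\cZ_{\alpha,L}(u)^2},
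\qquad
\cZ_{\alpha,L}(u)\le\sum_k\binom Lk^2u^k\le(1+\sqrt u)^{2L}.
\]
The inequality between arithmetic and geometric means gives
\begin{equation}
\label{eq:varbounds}
\frac{uL}{(1+\sqrt u)^4}\le\Var(k)\le\frac L4 ,
\end{equation}
and the Berry--Esseen theorem applies.

For $\alpha>1$ it suffices by symmetry to take $u=e^{\lambda_0}<1$. The
function $L^{-1}\log\cZ_{\alpha,L}(e^\lambda)$ converges uniformly to
$\phi(\lambda)=p_\alpha(e^\lambda)$ in a complex neighborhood of $\lambda_0$.
Hence $\Var(k)/L\to\phi''(\lambda_0)$. To show that this limit is positive we
use the ridge argument of Marcinkiewicz \cite{Marcinkiewicz}. Positivity of
the coefficients implies $\re\phi(\lambda)\le\phi(\re\lambda)$. The function
$\phi$ is not affine, since its expansion in $e^\lambda$ starts with
$e^\lambda\sum_{a\ \rm odd}(2/\pi|a|)^{2\alpha}$. If $\phi''(\lambda_0)=0$,
its first nonlinear Taylor term is $c(\lambda-\lambda_0)^m$ with $m\ge3$ and
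$c\ne0$ real. The ridge inequality then requires
$c\cos m\vartheta\le c\cos^m\vartheta$ for all $\vartheta$. This fails at
$\vartheta=2\pi/m$ if $c>0$, and at $\vartheta=\pi/m$ if $c<0$.

The logarithm of the characteristic function of the standardized degree is
therefore $-y^2/2+O(|y|^3L^{-1/2})$ for $|y|$ up to a small multiple of
$\sqrt L$. Esseen's smoothing inequality completes the proof.

\subsection{Unit fugacity at \texorpdfstring{$\alpha>1$}{alpha>1}}

Take $L$ even; for odd $L$ there is one additional factor $1+u$. Pairing
conjugate zeros shows that the form of the $\alpha=2$ product holds at every
real $\alpha\ge1$:
\begin{equation}
\label{eq:product}
\cZ_{\alpha,L}(u)=\prod_{r=1}^{L/2}\big[(1+u)^2-4u\,b_r^2\big],
\qquad 0\le b_r<1 .
\end{equation}
The numbers $b_r$ depend on $\alpha$ and $L$, and for $\alpha>1$ they become
dense in $[0,1]$. With $w_r=1/(1-b_r^2)$, the characteristic function and the
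second and fourth cumulants at $u=1$ are
\begin{equation}
\label{eq:cumulants}
\big\langle e^{\ii y(k-L/2)}\big\rangle
=\prod_r\Big[1-w_r\sin^2\frac y2\Big],
\qquad
\kappa_2=\frac12\sum_rw_r\ge\frac L4,
\qquad
\kappa_4=\kappa_2-\frac34\sum_rw_r^2 .
\end{equation}
Consequently, as $L\to\infty$,
\begin{equation}
\label{eq:criterion}
\frac{k-L/2}{\sqrt{\kappa_2}}\Rightarrow\mathcal N(0,1)
\quad\Longleftrightarrow\quad
\frac{\max_rw_r}{\kappa_2}\to0
\quad\Longleftrightarrow\quad
\frac{\kappa_4}{\kappa_2^2}\to0 .
\end{equation}
The second equivalence holds because the numbers $w_r/2\kappa_2$ sum to one.
If their maximum tends to zero, expanding the logarithm of the product gives
the Gaussian limit. Otherwise the standardized characteristic functions have
zeros in a bounded interval along a subsequence, which excludes that limit.
Equation~\eqref{eq:criterion} is an instance of the fourth-moment theorem of
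Hwang and Zacharovas for polynomials with all zeros on the unit circle
\cite{HZ}. The circle theorem is what makes it applicable here.

\section{Conclusion and Outlook}

We located the zeros of the fugacity-resolved stabilizer partition function at
every real R\'enyi index, proving Forrester's conjecture for the two-component
lattice log gas. We also showed that the limiting zeros fill the circle for
every $\alpha>1$. In the $(\alpha,u)$ quadrant, the singularities of the
pressure as a function of fugacity therefore form exactly the half-line
$u=1$, $\alpha>1$. Everywhere else the balanced degree is asymptotically
Gaussian with extensive variance.

Two questions on the half-line are not settled here. We have not determined
the behavior of $\nu$ near $u=1$, which fixes the type of the singularity. Nor
have we decided for which $\alpha>1$ the condition \eqref{eq:criterion} holds.
It does hold at $\alpha=2$ \cite{KR}, so a singular pressure is compatible
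with Gaussian scaling. Both questions call for quantitative estimates of the
zeros closest to $u=1$. Such estimates would also relate the zeros to the
Shannon--R\'enyi transition predicted at $\alpha=4$ \cite{SMP}.

\appendix

\section{Dipole expansion at fixed order}
\label{app:dipoles}

This appendix controls the Taylor coefficients of $\log P$ on the regular
lattice for $\alpha>1$. Only one order is treated at a time, because the
circle theorem already provides convergence of the series. Constants $C$ may
depend on $\alpha$ and on the order $m$, but not on $L$.

Write
\[
\log P(x)=\sum_\gamma c_L(\gamma)\,x^\gamma ,
\]
where $\gamma$ is a multiset of sites on the ring, with $m=|\gamma|$ odd and
$m$ even elements. The coefficients are invariant under even translations and
under $a\mapsto-a$. For a multiset in $\mathbb Z$, let $\len\gamma$ be the
least total length of a pairing of its odd elements with its even elements.

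\medskip
\noindent\textbf{Summability of the connected coefficients.}
For $\alpha>1$ and each fixed multiset $\gamma$ in $\mathbb Z$, the limit
$c(\gamma)=\lim_Lc_L(\gamma)$ exists. For each $m$ and each site $a$,
\begin{equation}
\label{eq:summable}
\lim_{D\to\infty}\sup_L
\sum_{\substack{\gamma\ni a,\ |\gamma|=m\\ \operatorname{diam}\gamma>D}}
|c_L(\gamma)|=0,
\qquad
\sum_{\gamma\ni a,\ |\gamma|=m}|c(\gamma)|\len\gamma<\infty .
\end{equation}
In particular, each Taylor coefficient of $L^{-1}\log\cZ_{\alpha,L}$
converges.

\medskip
\noindent\textit{Derivation.}
Use the chord distance $d(a,b)=(2L/\pi)|\sin[\pi(a-b)/2L]|$, which lies
between $2/\pi$ and $1$ times the distance along the ring. A dipole is a pair
$e=(a,b)$ with $a$ odd and $b$ even, and its length is $|e|=d(a,b)$. For any
pairing of the flipped sites into dipoles, the Cauchy determinant formula
gives
\[
|\det G[S,T]|=\prod_e\frac{2}{\pi|e|}\prod_{\{e,e'\}}\chi(e,e'),
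\qquad
\chi(e,e')=\frac{d(a,a')\,d(b,b')}{d(a,b')\,d(a',b)} .
\]

We select one pairing by the stable-matching rule \cite{GS}, which has been
used for Coulomb gases in Ref.~\cite{LRV}. Rank dipoles by length, and break
ties by the sign of the displacement $b-a\in(-L,L]$. Distinct dipoles with a
common endpoint then have different ranks. Call $e$ and $e'$ compatible if
they are disjoint and neither $(a,b')$ nor $(a',b)$ precedes both of them.
Every balanced set has exactly one pairing into mutually compatible dipoles.
Indeed, any first-ranked available dipole must belong to such a pairing and is
compatible with all dipoles on the remaining sites, so induction applies.

It follows that $P$ is the partition function of a dipole gas with activities
$(2/\pi|e|)^{2\alpha}x_ax_b$ and pair factors $1+\mathfrak f(e,e')$. Here
$1+\mathfrak f=\chi^{2\alpha}$ for compatible pairs and $1+\mathfrak f=0$
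otherwise. By Mayer's formal expansion, the order-$m$ part of $\log P$ is
$1/m!$ times a sum over $m$ dipoles and over connected graphs on them, with a
factor $\mathfrak f$ on each edge. Each term converges as $L\to\infty$, which
defines $c(\gamma)$.

Let $l\le l'$ be the lengths of $e$ and $e'$ in increasing order, and let
$D\le D'$ be the cross distances $d(a,b')$ and $d(a',b)$ in increasing order.
We claim that
\begin{equation}
\label{eq:mayer}
|\mathfrak f(e,e')|\le C\min\Big(1,\frac lD,\frac{ll'}{D^2}\Big).
\end{equation}
For an incompatible pair $D\le l$, and the bound is immediate. For a
compatible pair $D\ge l$, so $l'\le l+D+D'\le3D'$. Ptolemy's inequality gives
$|\chi-1|\le ll'/(DD')\le3l/D\le3$, and Eq.~\eqref{eq:mayer} follows. At most
$Cr$ translates of $e'$ have $D\le r$. Summing over translates therefore gives
\begin{equation}
\label{eq:translates}
\sum_{\text{translates of }e'}|\mathfrak f(e,e')|
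\le C\,l\,\big[1+\log(l'/l)\big].
\end{equation}

In each connected graph, keep a spanning tree and bound the other edges by a
constant. Root the tree at a longest dipole, of length $l_*$, and fix the
position of the root by translation invariance. Now sum from the leaves. By
Eq.~\eqref{eq:translates}, each other dipole contributes at most
$C\log(2+l_*)\sum_{n\ge1}n^{1-2\alpha}$, which is finite for $\alpha>1$. The
remaining sum over the root, with an extra factor $\len\gamma\le Cl_*$, is
bounded by
\[
C\sum_{n\ge1}n^{1-2\alpha}\log^{m-1}(2+n)<\infty .
\]
This proves the second statement in Eq.~\eqref{eq:summable}. It also shows
that terms with large $l_*$ have uniformly small total weight. If $l_*$ is
bounded and the diameter is large, some tree edge has a large cross distance
$D$. The $D^{-2}$ bound in Eq.~\eqref{eq:mayer} makes these terms uniformly
small as well, which proves the first statement.

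\section{Absence of gaps in the limiting zero distribution}
\label{app:support}

Let $\alpha>1$, and suppose that $\nu$ vanishes on an open arc. Choose
$0<\delta<1$ and a smaller open arc $J$ whose closed $3\delta$-neighborhood
lies in that arc. We first show that certain local expectation values continue
analytically through $J$ and are real there. We then construct a sequence of
them that tends to $\ii$. The construction is a version of the twist of Lieb,
Schultz and Mattis \cite{LSM}.

\subsection{Monotonicity of the phase}

For real numbers $g_a$ on the ring and $|u|<1$, define
\[
\Lambda^L_g(u)=-\frac\ii2\sum_ag_a
+\log P\big(\sqrt u\,e^{\ii g_1},\dots,\sqrt u\,e^{\ii g_N}\big)
-\log\cZ_{\alpha,L}(u).
\]
This is holomorphic in $u$, since every monomial of $P$ has even degree. The
circle theorem gives $|x_aB_a|<|A_a|$, and hence
\[
\partial_{g_a}\im\Lambda^L_g=-\frac12+\re\frac{x_aB_a}{A_a+x_aB_a}<0 .
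\]
The mean of $\im\Lambda^L_g$ over $|u|=r$ is $-\frac12\sum_ag_a$. Changing one
$g_a$ at a time therefore yields
\begin{equation}
\label{eq:L1}
\frac1{2\pi}\int_0^{2\pi}|\im\Lambda^L_g(re^{\ii\vartheta})|\,\dd\vartheta
\le\frac12\|g\|_1 .
\end{equation}
Since $\re\Lambda^L_g(0)=0$, this estimate also bounds $\Lambda_g^L$ on
compact subsets of the disc by a multiple of $\|g\|_1$. In the limits below,
convergence of Taylor coefficients thus implies locally uniform convergence.

If $\|g\|_\infty\le\delta$, monotonicity allows comparison with the constant
sequences $\pm\delta$, which rotate $u$ by $\pm2\delta$. The result is
\begin{equation}
\label{eq:squeeze}
|\im\Lambda^L_g(re^{\ii\vartheta})|
\le\frac L2\int_{\vartheta-2\delta}^{\vartheta+2\delta}\dd\vartheta'
\int\frac{1-r^2}{|\zeta-re^{\ii\vartheta'}|^2}\,\dd\nu_L(\zeta).
\end{equation}

\subsection{Continuation through a gap}

For a real sequence $f\in\ell^1(\mathbb Z)$, let $f(\gamma)$ be the sum of $f$
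over the multiset $\gamma$, and set
\begin{equation}
\label{eq:Lambda}
\Lambda_f(u)=-\frac\ii2\sum_af_a+\sum_{m\ge1}u^m\sum_{|\gamma|=m}
c(\gamma)\big(e^{\ii f(\gamma)}-1\big),
\qquad E_f=e^{\Lambda_f}.
\end{equation}
The sum of $|e^{\ii f(\gamma)}-1|$ over the translates of $\gamma$ is at most
$2m\|f\|_1$. Label the ring by $-L<a\le L$. By Eqs.~\eqref{eq:summable} and
\eqref{eq:L1}, the series defines a holomorphic function in the disc, and
$\Lambda^L_g\to\Lambda_f$ whenever $g=g^{(L)}$ tends to $f$ in $\ell^1$.

\medskip
\noindent\textbf{Continuation property.}
For every real $f\in\ell^1(\mathbb Z)$, the function $E_f$ continues
holomorphically through $J$ and is real on $J$.

\medskip
\noindent\textit{Derivation.}
Suppose first that $\|f\|_\infty\le\delta$. Form $g$ by placing
$\lfloor L/M\rfloor$ consecutive copies of $(f_a)_{-M<a\le M}$ on the ring,
with period $2M$, and zeros on the remaining sites. By
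Eq.~\eqref{eq:summable}, the coefficients of $(M/L)\Lambda^L_g$ converge as
$L\to\infty$. Call the limit $\Lambda_{f,M}$. Dominated convergence over
translation classes of $\gamma$ gives $\Lambda_{f,M}\to\Lambda_f$ as
$M\to\infty$.

For fixed $M$, Eq.~\eqref{eq:squeeze} and the gap in $\nu$ show that
$\im\Lambda_{f,M}(re^{\ii\vartheta})=O(1-r)$ uniformly for
$e^{\ii\vartheta}\in J$. Together with Eq.~\eqref{eq:L1}, this gives a
Herglotz representation
\[
\Lambda_{f,M}(u)=\ii\int\frac{\zeta+u}{\zeta-u}\,\dd\varrho_M(\zeta),
\]
where the real signed measure $\varrho_M$ is carried by the complement of $J$
and has total variation at most $\|f\|_1/2$. By weak compactness, $\Lambda_f$
has a representation of the same kind. It is therefore holomorphic across $J$
and real on $J$.

A general $f\in\ell^1$ has only finitely many entries with $|f_a|>\delta$. As
a function of one $g_a$, the quantity $\exp\Lambda^L_g$ is a linear
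combination of $\cos(g_a/2)$ and $\sin(g_a/2)$. Its value at any $g_a$ is thus
a real linear combination of its values at $g_a=\pm\delta$, with coefficients
that depend only on $g_a$ and $\delta$. Letting $L\to\infty$, we find that
$E_f$ is a finite real linear combination of functions $E_{f'}$ with
$\|f'\|_\infty\le\delta$. This proves the claim.

\subsection{A slowly varying twist}

For $y>0$, let
\[
\mathfrak b_y(\xi)=\frac{\xi-\ii y}{\xi+\ii y},
\qquad
\xi_a=\frac{2L}{\pi}\tan\frac{\pi a}{2L},\qquad \xi_L=\infty .
\]
The map $z_a\mapsto\mathfrak b_y(\xi_a)$ is a M\"obius automorphism of the
disc and leaves $P$ unchanged. Apply the twist bound \eqref{eq:twist} to the
image nodes. It shows that multiplying every $x_a$ by
$\mathfrak b_y(\xi_a)^{\sigma_a}$ changes $\im\log P$ by at most $\pi$. The
same holds for the inverse operation.

We combine three such twists so that their long-range tails cancel. Write
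$\mathfrak b_y(\xi)^2/\mathfrak b_{2y}(\xi)=e^{\ii\theta(\xi/y)}$, where
\[
\theta(\xi)=2\arctan\frac2\xi-4\arctan\frac1\xi\quad(\xi\ne0),
\qquad\theta(0)=\pi .
\]
The function $\theta$ is odd away from the origin and is $O(|\xi|^{-3})$ at
infinity. The function $e^{\ii\theta}$ is smooth, with bounded and integrable
derivative. Put
\[
f_a=\sigma_a\theta(a/y),\qquad g_a=\sigma_a\theta(\xi_a/y).
\]
Since $|\xi_a|\ge|a|$, we have $g\to f$ in $\ell^1$ as $L\to\infty$. Also
$\sum_af_a=f_0=-\pi$. The three twist bounds give
\begin{equation}
\label{eq:bounded}
\Lambda_f(0)=\frac{\ii\pi}2,
\qquad
\Big|\im\Lambda_f(u)-\frac\pi2\Big|\le3\pi\qquad(|u|<1),
\end{equation}
uniformly in $y$.

Now let $y\to\infty$. Reflection conjugates $e^{\ii f(\gamma)}$ and preserves
$c(\gamma)$. In Eq.~\eqref{eq:Lambda} we may therefore replace
$e^{\ii f(\gamma)}-1$ by its real part, $-\frac12|e^{\ii f(\gamma)}-1|^2$.
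Using a shortest pairing of $\gamma$,
\[
|e^{\ii f(\gamma)}-1|\le
\sum_{\text{pairs }(a,b)}\big|e^{\ii\theta(a/y)}-e^{\ii\theta(b/y)}\big| .
\]
The right-hand side is at most $C\len\gamma/y$, and its sum over the
translates of $\gamma$ is at most $C\len\gamma$. Each translation class thus
contributes at most $C|c(\gamma)|\len\gamma\,\min(1,\len\gamma/y)$. By
Eq.~\eqref{eq:summable} and dominated convergence, every nonconstant Taylor
coefficient of $\Lambda_f$ tends to zero. With Eq.~\eqref{eq:bounded}, this
gives
\begin{equation}
\label{eq:toi}
E_f(u)\longrightarrow\ii\qquad\text{locally uniformly in }|u|<1 .
\end{equation}

It remains to carry this limit to $J$. Continue $E_f$ through $J$ by
$E_f(u)=\overline{E_f(1/\bar u)}$. The Schwarz lemma for a strip and
Eq.~\eqref{eq:bounded} give
$|\re\Lambda_f(u)|\le6\log[(1+|u|)/(1-|u|)]$ in the disc. Hence
\[
|E_f(u)|\le C\,\big|1-|u|\big|^{-6},\qquad \tfrac12\le|u|\le2,
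\]
uniformly in $y$. Take a closed subarc of $J$ with endpoints
$\zeta_1,\zeta_2$, and the annular sector $\frac12\le|u|\le2$ over it. The
holomorphic functions $(u-\zeta_1)^6(u-\zeta_2)^6E_f(u)$ are uniformly bounded
on the boundary of this sector, and therefore inside it. Vitali's theorem
extends the convergence \eqref{eq:toi} to the interior of the sector. This is
impossible, because every $E_f$ is real on $J$. The measure $\nu$ therefore
charges every open arc.

\end{document}
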